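\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\disk}{\mathbb{D}}
\newcommand{\riem}{\Sigma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Oqc}{\mathcal{O}_{\mathrm{qc}}}
\newcommand{\DB}{\operatorname{DB}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\oX}{\overline{X}}

\begin{document}

\title[Global Fiber Structure and a Torelli Theorem]{Global Fiber Structure
and a Torelli Theorem for the Teichm\"uller Space of a Bordered Riemann Surface}
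\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Radnell and Schippers, sewing punctured disks onto a bordered
Riemann surface defines a holomorphic submersion from its infinite-dimensional
Teichm\"uller space onto a finite-dimensional one. We show that this submersion
is a topologically trivial bundle with contractible fibers. We then classify the
fibers as complex Banach manifolds: two of them are biholomorphic if and only if
the underlying punctured surfaces are. There are no exceptional types. In
particular, the bundle is nowhere holomorphically locally trivial unless its
base is a point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

Let $\disk$ be the open unit disk. Let $\riem^B$ be a bordered Riemann surface
of type $(g,n)$, that is, one with genus $g$, with $n$ closed boundary curves
and with no other ends. All types in this paper satisfy $n\geq1$ and
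$2g-2+n>0$. Fix quasisymmetric parametrizations of the boundary curves, and use
them to attach a punctured disk to each curve. The result is a punctured surface
$\riem^P$ of type $(g,n)$. The same operation on marked surfaces gives the
sewing map
\[ \C:T(\riem^B)\longrightarrow T(\riem^P) \]
between Teichm\"uller spaces \cite{RS05}. It extends a Beltrami differential by
zero to the attached disks. Markings of $\riem^B$ are taken rel boundary, so
$T(\riem^B)$ is a complex Banach manifold, while $T(\riem^P)$ has dimension
$d=3g-3+n$.

We write $X=\oX\setminus\{p_1,\ldots,p_n\}$ for a marked punctured surface
representing a point of $T(\riem^P)$, and $F(X)$ for the fiber of $\C$ over that
point.

\begin{definition}
A \emph{rigging} of $X$ is an $n$-tuple of univalent maps
$\phi_i:\disk\to\oX$ with $\phi_i(0)=p_i$, which extend quasiconformally past
the unit circle and whose \emph{caps} $\phi_i(\overline\disk)$ are pairwise
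disjoint. The complex Banach manifold of all riggings \cite[Section 3.1]{RS10}
is denoted $\Oqc(X)$.
\end{definition}

Let $\DB\cong\mathbb Z^n$ be the group generated by Dehn twists about the
boundary curves. It acts on $T(\riem^B)$ freely, properly discontinuously and
biholomorphically, and it preserves each fiber. Our starting point is the
following theorem.

\begin{theorem}[Radnell and Schippers \cite{RS10}]\label{th:RS}
The map $\C$ is a surjective holomorphic submersion, and $F(X)/\DB$ is
biholomorphic to $\Oqc(X)$.
\end{theorem}

Thus $\C$ is a product near each point of $T(\riem^B)$, and it is also shown in
\cite{RS10} that all fibers have the same local model. This leaves open whether
$\C$ is a fiber bundle, and whether different fibers are homeomorphic or
biholomorphic. We answer these questions for every type $(g,n)$.

\smallskip
\noindent\textbf{Summary of results}
\begin{enumerate}
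\item There is a homeomorphism $T(\riem^P)\times F(X)\to T(\riem^B)$ under which
$\C$ becomes the first projection. The fibers are contractible
(Theorem \ref{th:trivial}).
\item Let $X$ and $Y$ be punctured surfaces, possibly of different types. Then
$F(X)$ and $F(Y)$ are biholomorphic if and only if $X$ and $Y$ are. The same
holds for $\Oqc(X)$ and $\Oqc(Y)$ (Theorem \ref{th:torelli}).
\item If $d>0$, then $\C$ is not holomorphically trivial over any non-empty open
set, and it has no global holomorphic section (Corollary \ref{co:nontrivial}).
\end{enumerate}

The main result is (2). The biholomorphism there is arbitrary; it need not
respect any group action or extend to the ambient Teichm\"uller spaces.

Theorem \ref{th:RS} has since been used by Radnell, Schippers and Staubach to
construct a Hilbert manifold refinement of $T(\riem^B)$ \cite{RSS1} and a period
map in genus zero \cite{RSS2}. Smooth structures for analytic boundary
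parametrizations are studied by Maibach and Peltola \cite{MP}, and homotopy
types of related spaces of conformal embeddings by Fortier Bourque \cite{FB}. To
our knowledge neither (1) nor (2) has appeared before. Statement (3) is
analogous to the results of Earle and Kra \cite{EK} on sections of
Teichm\"uller curves.

The closest relatives of (2) are Royden's theorem \cite{Royden} and its
infinite-dimensional versions due to Earle and Gardiner \cite{EG} and Markovic
\cite{Markovic}. They concern whole Teichm\"uller spaces, where the Kobayashi
metric is dual to the $L^1$ norm on quadratic differentials. We follow their
strategy of studying the derivative, and Markovic's classification of linear
isometries is an essential tool. However, we have no formula for the Kobayashi
metric of a fiber. We show instead that the $L^1$ norm reappears in a limit,
when the caps become thin and dense in $\oX$. Near this limit a biholomorphism
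of fibers induces almost conformal maps of bordered surfaces, and extremal
length then recovers $X$.

The proof of (1) uses the method of complete connections, adapted to Banach
manifolds by Earle and Eells \cite{EE}. Lifts of a unit vector need not be
bounded along a fiber, and we deal with this by controlling the extremal length
of the border.

\begin{remark}
We do not determine the automorphism group of a fiber, and we do not claim that
the trivialization in (1) is differentiable.
\end{remark}

\section{Bundle structure of $T(\riem^B)$}

\subsection{Tangent spaces}

We first fix notation; see \cite{GL} for background. For a hyperbolic Riemann
surface $S$, let $Q(S)$ be the Banach space of integrable holomorphic quadratic
differentials, and put $\|\psi\|_E=\int_E|\psi|$. Let $L^\infty(S)$ be the space
of bounded Beltrami differentials and $L^\infty(S)_1$ its open unit ball. The
projection $L^\infty(S)_1\to T(S)$ is holomorphic and has local holomorphic
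sections. An element is \emph{trivial} if it projects to the base point.

The tangent space of $T(S)$ at the base point is $Q(S)^*$, and
$\nu\in L^\infty(S)$ represents the vector $[\nu]:\psi\mapsto\int\nu\psi$. By
the Hahn--Banach theorem each vector has a representative of the same norm.
These norms form a continuous Finsler structure, whose length metric is the
complete Teichm\"uller metric.

A point $x\in F(X)$ determines a rigging of $X$. The complement
$\riem_x\subset X$ of the caps is the interior of the bordered surface
underlying $x$. Its boundary consists of quasicircles and so has zero area. We
always take $\riem_x$ and $X$ as base surfaces when working at $x$. Then $\C$ is
still extension by zero, so $d\C$ restricts functionals to
$Q(X)\subset Q(\riem_x)$, and
\begin{equation}\label{eq:tangent}
 T_xF(X)=\{v\in Q(\riem_x)^*: v|_{Q(X)}=0\}.
\end{equation}

\subsection{Extremal length of the border}

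Normalize moduli by $\md\{r<|z|<1\}=\frac1{2\pi}\log\frac1r$. For
$x\in T(\riem^B)$ set
\[ \lambda(x)=\min\sum_{i=1}^n\frac1{\md A_i}, \]
where $A_1,\ldots,A_n\subset\riem_x$ are disjoint annuli and $A_i$ is bounded on
one side by the $i$th boundary curve. By the Jenkins--Strebel theorem for
prescribed heights \cite[Sections 20 and 21]{Strebel}, the corresponding problem
on the double of $\riem_x$ has a unique solution, which is therefore symmetric.
So the minimum is attained, and $\lambda/2$ is the extremal length of the
multicurve $\partial\riem_x$ on the double, a closed surface of genus at least
two.

Extremal length is a $C^1$ function on Teichm\"uller space \cite{GM}. Doubling
is real-analytic, because it is real-linear on Beltrami differentials. Hence
$\lambda$ is $C^1$. Quasi-invariance of moduli gives
$|d\lambda(v)|\leq2\lambda\|v\|$.

\begin{lemma}\label{le:lift}
There is a continuous function $b$ on $(0,\infty)$ with the following property.
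For each $x\in T(\riem^B)$ and each tangent vector $\xi$ at $\C(x)$, there is a
tangent vector $v$ at $x$ such that
\[ d\C(v)=\xi,\qquad d\lambda(v)=0,\qquad \|v\|\leq b(\lambda(x))\|\xi\|. \]
\end{lemma}

\begin{proof}
Let $x\in F(X)$, and let $U_i$ be the union of the extremal annulus $A_i$ and
the $i$th cap. Choose a conformal coordinate $z:U_i\to\disk$ with $z(p_i)=0$.
Since $\md A_i\geq1/\lambda$, Gr\"otzsch's theorem places the cap in
$\{|z|\leq r\}$, where $r=r(\lambda)\in(0,1)$ is continuous in $\lambda$.

For $q\in Q(X)$ the function $zq(z)$ is holomorphic on $\disk$, so
$\int_0^{2\pi}|q(\rho e^{i\theta})|\rho\,d\theta$ increases with $\rho$. Thus
$\|q\|_{\{|z|\leq r\}}\leq r\|q\|_{U_i}$, and
$\|q\|_{\riem_x}\geq(1-r)\|q\|_X$. By the Hahn--Banach theorem $\xi$ has a lift
$v_0$ with $\|v_0\|\leq\|\xi\|/(1-r)$.

For small $t\geq0$ let $s=2t/\log(1/r)$. Consider the self-map of $X$ which in
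each $U_i$ equals $e^{-t}z$ for $|z|\leq r$ and $z(|z|/\sqrt r)^s$ for
$r\leq|z|\leq\sqrt r$, and which is the identity elsewhere. It is conformal on
the caps and homotopic to the identity, so these maps define a path in $F(X)$.
Their dilatations have norm $s/(2+s)$, so the initial velocity $w$ satisfies
$\|w\|\leq1/\log(1/r)$. By superadditivity of moduli, the image of $A_i$ has
modulus at least $\md A_i+t/2\pi$. Therefore
\[ d\lambda(w)\leq-\frac1{2\pi}\sum_i(\md A_i)^{-2}\leq-\frac{\lambda^2}{2\pi n}. \]
The vector $v=v_0-\bigl(d\lambda(v_0)/d\lambda(w)\bigr)w$ has the required
properties.
\end{proof}

\subsection{$\C$ is a trivial bundle}

\begin{theorem}\label{th:trivial}
For every $X$ there is a $\DB$-equivariant homeomorphism
$T(\riem^P)\times F(X)\to T(\riem^B)$ whose composition with $\C$ is the first
projection. The fiber $F(X)$ is contractible, and is thus the universal cover of
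$\Oqc(X)$.
\end{theorem}

\begin{proof}
Identify $T(\riem^P)$ smoothly with $\mathbb R^{2d}$ so that $X$ is the origin,
and let $\xi_j$ be the coordinate vector fields. Using a submersion chart,
extend the vector of Lemma \ref{le:lift} to a smooth local lift $V$ of $\xi_j$.
Near the given point,
\[ |d\log\lambda(V)|<1,\qquad \|V\|<b(\lambda)\|\xi_j\|+1. \]
These conditions are convex in $V$ and invariant under $\DB$. A locally
Lipschitz partition of unity on the metrizable manifold $T(\riem^B)/\DB$ gives a
global, invariant, locally Lipschitz lift $V_j$ which satisfies them.

Along an integral curve of $V_j$ on a bounded time interval, both $\C$ and
$\log\lambda$ stay in compact sets, so the speed is bounded. Since the
Teichm\"uller metric is complete, the flow $\Phi_j^t$ exists for all time. The
required homeomorphism is
\[ (t_1,\ldots,t_{2d},x)\longmapsto
   \Phi_1^{t_1}\circ\cdots\circ\Phi_{2d}^{t_{2d}}(x). \]
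To invert it, read off the $t_j$ from $\C$ and reverse the flows. In particular
$F(X)$ is a retract of $T(\riem^B)$, which is contractible \cite{DE}.
\end{proof}

\section{Holomorphic disks in the fibers}\label{se:disks}

In this section $x\in F(X)$ and $\riem=\riem_x$. It is essential that \emph{no
constant depends on $x$}. Fix a smooth conformal metric on $\oX$, and call its
metric balls \emph{round disks}. Define the \emph{mass} of a measurable set
$B\subset\oX$ by
\[ m_x(B)=\sup_{0\neq q\in Q(X)}\|q\|_B/\|q\|_{\riem}. \]
If $d=0$ we set $m_x=0$. In that case Proposition \ref{pr:surgery} ahead is
immediate, so we assume $d>0$ in the proofs.

\subsection{Distortion of mass}

\begin{definition}
A \emph{vertical disk} at $x$ is a holomorphic map $t\mapsto\mu_t$ from $\disk$
to $L^\infty(\riem)_1$ such that $\mu_0=0$ and each $\mu_t$, extended by zero,
is trivial on $X$. A dot denotes the derivative at $t=0$. Let $\K_x$ be the set
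of vectors $[\dot\mu]$ arising from vertical disks.
\end{definition}

The Schwarz lemma gives $\|\mu_t\|\leq|t|$ and $\|\dot\mu\|\leq1$. By a theorem
of Earle, Kra and Krushkal \cite{EKK}, every holomorphic map $\disk\to T(S)$
lifts holomorphically to $L^\infty(S)_1$, and the lift of the value at $0$ can
be prescribed. Hence
\begin{equation}\label{eq:K}
 \K_x=\{\gamma'(0):\ \gamma:\disk\to F(X)\text{ holomorphic},\ \gamma(0)=x\}.
\end{equation}
So biholomorphisms of fibers preserve the sets $\K_x$.

For a vertical disk, let $f_t:X\to X$ be the quasiconformal map with dilatation
$\mu_t$ which is homotopic to the identity. Its lift to the upper half-plane is
the normalized solution of the Beltrami equation with coefficient zero in the
lower half-plane. Therefore $f_t(z)$ is holomorphic in $t$.

The use of Harnack's inequality below is borrowed from the theory of area
distortion \cite{Astala,EH}.

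\begin{lemma}\label{le:harnack}
Let $E\supset\riem$ be measurable, $q\in Q(X)$ and $K=(1+|t|)/(1-|t|)$. Then
\[ K^{-1}\|q\|_E\leq\|q\|_{f_t(E)}\leq K\|q\|_E. \]
\end{lemma}

\begin{proof}
Let $q\neq0$. Since $f_t$ is conformal inside the caps,
\[ \|q\|_{f_t(E)}=\inf_\beta\Bigl(\|q\|_X-
   \operatorname{Re}\int_{X\setminus E}\beta\,f_t^*q\Bigr), \]
where $\|\beta\|_\infty\leq1$ and $\beta$ has compact support in the punctured
interiors of the caps. Each function in parentheses is positive and harmonic in
$t$. Apply Harnack's inequality to each and take the infimum.
\end{proof}

\begin{lemma}\label{le:doubling}
The measures $|q|$, $0\neq q\in Q(X)$, are doubling on $\oX$ with a common
constant. For each $r<1$ there are $C,\theta>0$ such that
\[ \|q\|_{f_t(B)}\leq C\,m_x(B)^\theta\,\|q\|_\riem \]
for all vertical disks, all $|t|\leq r$, and all round disks $B$ with
$m_x(B)<1$.
\end{lemma}

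\begin{proof}
Both $\oX$ and the unit sphere of $Q(X)$ are compact. By Weierstrass
preparation, the first claim thus reduces to the planar weights $|P(z)|$ and
$|P(z)/z|$, where $P$ is a polynomial of bounded degree. For every Euclidean
disk $D$, the mean of $|P|$ on $D$ is comparable to its maximum on $2D$, and the
minimum of $1/|z|$ on $D$ is comparable to its mean on $2D$. This proves the
claim.

The maps $f_t$, $|t|\leq r$, and their inverses lie in a compact family of
quasiconformal maps of $\oX$ which depends only on $X$ and $r$. They are
therefore uniformly quasisymmetric, and the measures $E\mapsto\|q\|_{f_t(E)}$
are uniformly doubling too. For a doubling measure on a connected space, the
ratio of the measures of two concentric balls is bounded above and below, up to
constants, by positive powers of the ratio of their radii
\cite[Chapters 4 and 13]{Heinonen}.

Choose a round disk $B'\supset B$ with the same center and
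$\|q\|_{B'}=\|q\|_\riem$. The lower bound for $|q|$ and the upper bound for the
second measure give
$\|q\|_{f_t(B)}\leq Cm_x(B)^\theta\|q\|_{f_t(B')}$. Finally,
$\|q\|_{f_t(B')}\leq2K\|q\|_\riem$ by Lemma \ref{le:harnack} with
$E=B'\cup\riem$.
\end{proof}

\subsection{Modification of vertical disks}

The Reich--Strebel inequality (see \cite[Chapter 4]{GL}) says that if $\sigma$
is trivial on $X$ and $q\in Q(X)$, then
\[ \Bigl|\int_X\frac{\sigma q}{1-|\sigma|^2}\Bigr|
   \leq\int_X\frac{|\sigma|^2|q|}{1-|\sigma|^2}. \]
It follows that
\begin{equation}\label{eq:RS}
 \Bigl|\int_X\sigma q\Bigr|\leq\frac1{1-\|\sigma\|}\int_X|\sigma|^2|q|.
\end{equation}

Give $Q(X)^*$ the norm dual to $\|\cdot\|_\riem$. An Auerbach basis identifies
this space with $\mathbb C^d$, with distortion depending only on $d$. Along a
vertical disk, the derivative at $\mu_t$ of the map $L^\infty(\riem)_1\to T(X)$
is the operator $D_t:L^\infty(\riem)\to Q(X)^*$ given by
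\[ (D_t\eta)(q)=\int_{f_t(\riem)}
 \Bigl(\frac{\eta}{1-|\mu_t|^2}\,\frac{\partial f_t}{\overline{\partial f_t}}\Bigr)
 \circ f_t^{-1}\cdot q. \]
Being the derivative of a holomorphic map, $D_t$ is holomorphic in $t$.

\begin{lemma}\label{le:correction}
For $0<r<1$ there are $C,\delta_0>0$ with the following property. Let $\mu_t$ be
a vertical disk and $\delta\leq\delta_0$. Let $\eta_t\in L^\infty(\riem)$ be
holomorphic in $|t|<r$, with $\eta_0=0$, $\|\mu_t+\eta_t\|\leq r$ and
\begin{equation}\label{eq:small}
 |(D_t\eta_t)(q)|+\int_{f_t(\riem)}|\eta_t\circ f_t^{-1}|^2|q|
 \leq\delta\|q\|_\riem\qquad\text{for all }q\in Q(X).
\end{equation}
Then there is a holomorphic family $\omega_t\in L^\infty(\riem)$, $|t|<r$, with
$\|\omega_t\|\leq C\delta$, such that $t\mapsto\mu_{rt}+\eta_{rt}+\omega_{rt}$
is a vertical disk. If $D_0\dot\eta=0$, then $\dot\omega=0$.
\end{lemma}

\begin{proof}
We first find a uniformly bounded holomorphic right inverse of $D_t$. By Lemma
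\ref{le:harnack}, $D_t$ is uniformly bounded for $|t|\leq(1+r)/2$, and hence
uniformly Lipschitz for $|t|\leq r$. The same lemma and the Hahn--Banach theorem
give each $D_t$, $|t|\leq r$, a right inverse of uniformly bounded norm. Take
such inverses $R^1,\ldots,R^M$ at the points of a sufficiently fine net, with
$M$ depending only on $r$ and $d$. The functions $a_i(t)=\det(D_tR^i)$ are then
uniformly bounded, and $\max_i|a_i|\geq1/2$. The corona theorem with bounds
\cite{Carleson} provides uniformly bounded holomorphic $g_i$ on $|t|<r$ with
$\sum g_ia_i=1$. The operator
\[ R_t=\sum_ig_i(t)\,R^i\operatorname{adj}(D_tR^i) \]
is uniformly bounded and satisfies $D_tR_t=I$.

Embed $T(X)$ in $\mathbb C^d$ with its base point at $0$. For $0\leq\tau\leq1$
and $s\in Q(X)^*$ with $\|s\|\leq\rho$, put $\zeta=\tau\eta_t+R_ts$, and let
$G_{t,\tau}(s)\in\mathbb C^d$ be the class of $\mu_t+\zeta$. Here $\rho$ is
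small enough that $\|\mu_t+\zeta\|\leq(1+r)/2$. If $G_{t,\tau}(s)=0$, then the
differential $\sigma$ defined by
\[ \sigma\circ f_t=\frac{\zeta}{1-\overline{\mu_t}(\mu_t+\zeta)}\,
 \frac{\partial f_t}{\overline{\partial f_t}}
 =\frac{\zeta}{1-|\mu_t|^2}\,\frac{\partial f_t}{\overline{\partial f_t}}
 +O(|\zeta|^2) \]
is trivial, and $\|\sigma\|$ is bounded away from $1$. By \eqref{eq:RS},
$|(D_t\zeta)(q)|\leq C\int|\zeta\circ f_t^{-1}|^2|q|$. Since
$D_t\zeta=\tau D_t\eta_t+s$, we obtain from \eqref{eq:small} and Lemma
\ref{le:harnack} that
\[ \|s\|\leq C_1(\tau\delta+\|s\|^2). \]
Choose $\rho\leq1/(2C_1)$ and then $\delta_0<\rho/(2C_1)$. Every zero now
satisfies $\|s\|\leq2C_1\tau\delta<\rho$.

For $\tau=0$ the only zero is $s=0$, and it is non-degenerate because
$D_tR_t=I$. By homotopy invariance $G_{t,1}$ has degree one on the ball
$\|s\|<\rho$. Its zeros form a compact analytic set, so they are finite in
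number, and each has positive multiplicity. Hence there is exactly one zero
$s(t)$ and it is non-degenerate. By the implicit function theorem $s(t)$ is
holomorphic, and $s(0)=0$. Put $\omega_t=R_ts(t)$. Differentiating
$G_{t,1}(s(t))=0$ at $t=0$ gives $\dot s=-D_0\dot\eta$, which proves the last
assertion.
\end{proof}

\begin{proposition}\label{pr:surgery}\hfill
\begin{enumerate}
\item The set $\K_x$ lies in the closed unit ball of $T_xF(X)$, and contains a
ball about $0$ whose radius is independent of $x$.
\item For every $\epsilon>0$ there is a $\delta>0$, independent of $x$, with the
following property. Let $B\subset\riem$ be a measurable subset of a round disk
of mass at most $\delta$. Let $\mu_t$ be a vertical disk, and let $\nu$ vanish
off $B$ with $\|\nu\|\leq1$. Then some vertical disk $\mu'_t$ satisfies
\[ \|\dot\mu'-(1_{\riem\setminus B}\,\dot\mu+\nu)\|\leq\epsilon. \]
\end{enumerate}
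\end{proposition}

\begin{proof}
(1) The first inclusion was noted above. Let $[\nu]\in T_xF(X)$ with
$\|\nu\|\leq1$. Apply Lemma \ref{le:correction} with $r=1/2$, $\mu_t=0$ and
$\eta_t=\sqrt{\delta_0}\,t\nu$, where we may assume $\delta_0\leq1$. Here
$D_t\nu=0$, and we conclude that $\frac12\sqrt{\delta_0}\,[\nu]\in\K_x$.

(2) Take $r=1-\epsilon/2$ and $\eta_t=1_B(t\nu-\mu_t)$. By Lemma
\ref{le:doubling}, \eqref{eq:small} holds with $C\delta^\theta$ in place of
$\delta$. For small $\delta$ we obtain a vertical disk with derivative
$r(1_{\riem\setminus B}\dot\mu+\nu)+r\dot\omega$, and
$\|r\dot\omega\|\leq C'\delta^\theta\leq\epsilon/2$ by Cauchy's estimate.
\end{proof}

\section{Limiting model of fibers}\label{se:limit}

Fix a free ultrafilter on $\mathbb N$. All limits in $k$ are taken along it, and
``almost all $k$'' refers to it. Let $x_k\in F(X)$ be any sequence, and write
$\riem_k=\riem_{x_k}$ and $m_k=m_{x_k}$. Distances, balls $B(a,R)$ and
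injectivity radii in $\riem_k$ refer to its complete hyperbolic metric.

Let $Z$ be the ultraproduct of the spaces $T_{x_k}F(X)$. It consists of the
bounded sequences $v=(v_k)$, with norm $\lim\|v_k\|$, modulo those of norm zero.
By the Hahn--Banach theorem, a bounded sequence $v_k\in Q(\riem_k)^*$ also
defines an element of $Z$ provided that its restrictions to
$(Q(X),\|\cdot\|_{\riem_k})$ tend to zero in norm. Let $\K\subset Z$ consist of
the classes of sequences $v_k\in\K_{x_k}$. It is invariant under multiplication
by unimodular constants. We equip $Z^*$ with the norm
\[ N(\ell)=\sup_{v\in\K}|\ell(v)|, \]
which is equivalent to the dual norm by Proposition \ref{pr:surgery}(1).

\subsection{Sites}

For a universal covering $\pi:\disk\to S$, let $\Theta_\pi:Q(\disk)\to Q(S)$ be
the Poincar\'e series operator. It is a surjective contraction, and
$\int_S\nu\,\Theta_\pi\varphi=\int_\disk(\pi^*\nu)\varphi$. The Bers kernel
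\[ \kappa_w(z)=\frac3\pi\,\frac{(1-|w|^2)^2}{(1-z\bar w)^4} \]
has norm $3$ in $Q(\disk)$, and
$\varphi=\int_\disk\kappa_w\varphi(w)\,dA(w)$ for $\varphi\in Q(\disk)$. By
M\"obius invariance, $w\mapsto\Theta_\pi\kappa_w$ is the lift of a continuous
Beltrami differential $e$ on $S$ with values in $Q(S)$. Its value $e(a)$ is
defined up to a unimodular factor, which depends on the local coordinate. We
have
\begin{equation}\label{eq:reproduce}
 \|e(a)\|\leq3,\qquad \psi=\int_Se\,\psi\quad\text{for }\psi\in Q(S).
\end{equation}

\begin{definition}
A \emph{site} is an equivalence class of sequences $a_k\in\riem_k$, where
$(a_k)\sim(b_k)$ if $\lim\dist(a_k,b_k)<\infty$. It is \emph{thick} if the
injectivity radius at $a_k$ has non-zero limit. It is \emph{light} if
$\lim m_k(B(a_k,R))=0$ for every $R$. A \emph{chart} at the site is a sequence
$\pi=(\pi_k)$ of universal coverings $\disk\to\riem_k$ such that $(\pi_k(0))$
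represents the site.
\end{definition}

A chart defines a bounded operator
\[ J_\pi:Q(\disk)\to Z^*,\qquad
   (J_\pi\varphi)(v)=\lim v_k(\Theta_{\pi_k}\varphi). \]
Two charts at one site differ by a convergent sequence of M\"obius maps. So the
range of $J_\pi$, which is separable, depends only on the site. By
\eqref{eq:reproduce} we have $\|v_k\|\leq\sup_a|v_k(e(a))|$, and therefore
\begin{equation}\label{eq:total}
 \text{for each non-zero }v\in Z\text{ there is a chart with }
 (J_\pi\kappa_0)(v)\neq0.
\end{equation}
Call a site \emph{null} if $J_\pi=0$. Call it \emph{regular} if it is thick,
light and not null.

\begin{lemma}\label{le:countable}
All but countably many sites are regular or null.
\end{lemma}

\begin{proof}
If $q_1,\ldots,q_d$ is an Auerbach basis for $\|\cdot\|_{\riem_k}$, then $m_k$
is dominated on $\riem_k$ by the measure $\sum|q_j|$, of total mass $d$. Balls
of fixed radius at distinct sites are disjoint for almost all $k$. Hence only
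countably many sites fail to be light.

Let $\pi$ be a chart at a site which is not thick. There are non-trivial deck
transformations $\gamma_k$ with $\gamma_k(0)\to0$. They are hyperbolic, since
$\riem_k$ has no cusps. If their axes stay at bounded distance from $0$, the
site is represented by points on closed geodesics whose lengths tend to zero.
The collar lemma bounds the number of such sites in terms of $(g,n)$.

Otherwise the powers of $\gamma_k$ converge to a parabolic one-parameter group.
For bounded $\nu_k$, the weak$^*$ limit of $\pi_k^*\nu_k$ is invariant under
this group. In a suitable upper half-plane coordinate it thus depends only on
the imaginary part. An integrable holomorphic function on the half-plane has
integral zero on horizontal lines, because that integral is both independent of
the height and integrable in it. So the site is null.
\end{proof}

\begin{lemma}\label{le:round}
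At a thick and light site, each ball $B(a_k,R)$ lies in a round disk whose mass
tends to zero.
\end{lemma}

\begin{proof}
We may assume $d>0$. Take a chart with $\pi_k(0)=a_k$. By the Schwarz lemma for
maps into $X$, the $\pi_k$ are uniformly Lipschitz from the hyperbolic disk to
$\oX$. Their limit is constant, for otherwise the balls would contain a fixed
open set and the site would not be light. So we may work in one coordinate patch
of $\oX$. By thickness, $\pi_k$ is injective on all balls of some fixed radius
centered in $B(0,R)$. Koebe's theorems, applied along chains of these balls,
show that $B(a_k,R)$ lies between two round disks about $a_k$ with radii
comparable to $|\pi_k'(0)|$. The doubling property in Lemma \ref{le:doubling}
completes the proof.
\end{proof}

\subsection{Regular sites give $L$-summands}

A chart $\pi$ at a thick site has a geometric limit \cite[Chapter E]{BP}. That
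is, the deck groups converge to a torsion-free Fuchsian group, with quotient map
$\pi_\infty:\disk\to S$. Moreover, there are embeddings $j_k$ of an exhaustion
of $S$ into $\riem_k$, whose lifts to $\disk$ converge smoothly on compact sets
to the identity. We transport Beltrami differentials by the complex-linear part
of $dj_k$.

A bounded sequence $\nu_k\in L^\infty(\riem_k)$ then has a local weak$^*$ limit
$\nu_\infty\in L^\infty(S)$. If $v=([\nu_k])\in Z$, we have
$(J_\pi\varphi)(v)=\int_S\nu_\infty\Theta_{\pi_\infty}\varphi$. Hence
$J_\pi=J\Theta_{\pi_\infty}$, where
\[ J:Q(S)\to Z^*,\qquad (J\psi)(v)=\int_S\nu_\infty\psi,\qquad
   N(J\psi)\leq\|\psi\|. \]

A projection $P$ of $Z^*$ is an \emph{$L$-projection} if
$N(\ell)=N(P\ell)+N(\ell-P\ell)$ for all $\ell$.

\begin{proposition}\label{pr:summand}
At a thick and light site, $J$ is an isometry onto the range of an
$L$-projection $P$. For a chart $\pi'$ at any other site, $PJ_{\pi'}=0$. If the
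site is regular, some non-zero $v\in Z$ is annihilated by every element of
$\ker P$.
\end{proposition}

\begin{proof}
Let $L\subset S$ be compact, and let $\beta_k$ be a bounded sequence of Beltrami
differentials supported in $j_k(L)$, with limit $\beta$. Since the site is
light, $([\beta_k])$ is an element of $Z$. Unit vectors $\psi_k\in Q(\riem_k)$
converge locally uniformly in the chart to some $\psi\in Q(S)$ with
$\|\psi\|\leq1$, and $\int\beta_k\psi_k\to\int\beta\psi$. Thus
\begin{equation}\label{eq:compact}
 \lim\|[\beta_k]\|\leq\|[\beta]\|_{Q(S)^*}.
\end{equation}
So the element depends only on $\beta$, and we denote it $E\beta$. This defines
a linear map $E$ from bounded compactly supported Beltrami differentials on $S$
to $Z$.

For $\ell\in Z^*$, the restriction of $\ell\circ E$ to continuous differentials
is a finite measure. By \eqref{eq:compact} it annihilates $\bar\partial\xi$ for
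every smooth compactly supported vector field $\xi$. By Weyl's lemma it is given
by an element $p(\ell)\in Q(S)$. Approximation in $L^1$ with supports in a fixed
compact set, together with \eqref{eq:compact}, shows that
\[ \ell(E\beta)=\int_S\beta\,p(\ell) \]
for every $\beta$ in the domain of $E$. Clearly $pJ$ is the identity. So $P=Jp$
is a projection, and its kernel is the annihilator of the range of $E$. This
range is non-zero if $Q(S)\neq0$, which proves the last assertion. If $\pi'$ is
a chart at another site, the pull-backs of $\beta_k$ by $\pi'_k$ vanish on any
given compact set for almost all $k$. Hence $PJ_{\pi'}=0$.

It remains to prove that
\begin{equation}\label{eq:Lsum}
 N(\ell+J\psi)\geq N(\ell)+\|\psi\|\qquad(\ell\in\ker P,\ \psi\in Q(S)),
\end{equation}
since the reverse inequality is clear. Given $\epsilon>0$, choose vertical disks
at the points $x_k$, with derivatives $\dot\mu_k$, so that $v=([\dot\mu_k])$
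satisfies $\operatorname{Re}\ell(v)>N(\ell)-\epsilon$. Choose $\nu$ supported in
a compact set $L$, with $\|\nu\|\leq1$ and
$\operatorname{Re}\int\nu\psi>\|\psi\|-\epsilon$. Then
$\|\psi\|_{S\setminus L}<\epsilon$. Let $\nu_k$ be the transport of $\nu$ to
$\riem_k$. By Lemma \ref{le:round} and Proposition \ref{pr:surgery}(2),
\[ v'=\bigl([\,1_{\riem_k\setminus j_k(L)}\,\dot\mu_k+\nu_k\,]\bigr)\in\K. \]
Since $v'-v$ is in the range of $E$, we have $\ell(v')=\ell(v)$. Also
$\operatorname{Re}(J\psi)(v')>\|\psi\|-2\epsilon$. Letting $\epsilon\to0$ gives
\eqref{eq:Lsum}.
\end{proof}

\begin{remark}\label{re:minimal}
The space $Q(S)$ has no $L$-projections other than $0$ and $I$. Indeed, the two
equalities $\|\psi_1\pm\psi_2\|=\|\psi_1\|+\|\psi_2\|$ force $\psi_1\psi_2=0$.
Any two $L$-projections of a Banach space commute \cite[Theorem I.1.10]{HWW}. So
if the ranges of $L$-projections $P$ and $P'$ are isometric to spaces $Q(S)$ and
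$Q(S')$, then either $PP'=0$ or $P=P'$.
\end{remark}

\section{The fiber determines the surface}

\subsection{The Torelli theorem}

Our goal is the following.

\begin{theorem}\label{th:torelli}
For punctured surfaces $X$ and $Y$, the following are equivalent.
\begin{enumerate}
\item $X$ and $Y$ are biholomorphic, disregarding the markings and the order of
the punctures.
\item $\Oqc(X)$ and $\Oqc(Y)$ are biholomorphic.
\item $F(X)$ and $F(Y)$ are biholomorphic.
\end{enumerate}
\end{theorem}

We deduce it from two propositions, which are proved in the remaining
subsections.

\begin{definition}
For $\delta>0$, let $\D_\delta$ be the set of $x\in F(X)$ such that every cap is
$\delta$-dense in $\oX$ and the caps together cover at most half of its area.
Both conditions refer to the fixed smooth metric.
\end{definition}

The inclusion $\riem_x\subset X$ is isotopic to a homeomorphism. So a
homeomorphism $\riem_x\to\riem_y$, where $y\in F(Y)$, determines a homotopy
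class of homeomorphisms $X\to Y$.

\begin{proposition}\label{pr:maps}
Let $\Psi:F(X)\to F(Y)$ be a biholomorphism, and suppose that
$\dim Q(X)\geq\max(1,\dim Q(Y))$. For every $\epsilon>0$ there are $\delta>0$
and $(1+\epsilon)$-quasiconformal homeomorphisms
\[ H_x:\riem_x\to\riem_{\Psi(x)},\qquad x\in\D_\delta, \]
whose homotopy class $X\to Y$ is locally constant on $\D_\delta$.
\end{proposition}

By a \emph{curve} we mean an isotopy class of essential, non-peripheral simple
closed curves. Its extremal length $\Ext_X(\gamma)$ is the infimum of $1/\md A$
over annuli $A\subset X$ with core $\gamma$.

\begin{proposition}\label{pr:connected}
Let $\dim Q(X)\geq1$ and $\delta>0$. There is a path component $\D$ of
$\D_\delta$ such that
$\inf_{x\in\D}\Ext_{\riem_x}(\gamma)=\Ext_X(\gamma)$ for all but finitely many
curves $\gamma$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:torelli}]
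Clearly (1) implies (2), and (2) implies (3) by Theorem \ref{th:trivial}. Assume
(3). By symmetry let $\dim Q(X)\geq\dim Q(Y)$. If both dimensions vanish, both
surfaces are thrice-punctured spheres.

Otherwise fix $\epsilon>0$, take $\delta$ from Proposition \ref{pr:maps}, and
take $\D$ from Proposition \ref{pr:connected}. The maps $H_x$, $x\in\D$,
determine a single class $H:X\to Y$, and
\[ \Ext_Y(H\gamma)\leq\Ext_{\riem_{\Psi(x)}}(H\gamma)
   \leq(1+\epsilon)\Ext_{\riem_x}(\gamma). \]
Thus $\Ext_Y(H\gamma)\leq(1+\epsilon)\Ext_X(\gamma)$ with finitely many
exceptions. The remaining curves are still dense in the sphere of projective
measured foliations, on which the ratio of extremal lengths is continuous. So
the inequality holds for all curves. By Kerckhoff's formula
\cite{Kerckhoff,GM}, the supremum of this ratio is the least maximal dilatation
in the class $H$. Hence $X$ and $Y$ are $(1+\epsilon)$-quasiconformally
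equivalent for every $\epsilon$, and so they are biholomorphic.
\end{proof}

\begin{corollary}\label{co:nontrivial}
If $d>0$, then $\C$ is not holomorphically trivial over any non-empty open
subset of $T(\riem^P)$, and it has no global holomorphic section.
\end{corollary}

\begin{proof}
The fibers biholomorphic to a given one lie over a single orbit of the mapping
class group, which is countable. This proves the first claim. A global section
would lift a Teichm\"uller disk through $X$. By \cite{EKK} and the Schwarz
lemma, a unit vector at $X$ would then have a lift of norm at most one at some
$x\in F(X)$. But $\|d\C_x\|=\max_q\|q\|_{\riem_x}/\|q\|_X<1$.
\end{proof}

\subsection{Matching of sites}

Assume the hypotheses of Proposition \ref{pr:maps}, and let $x_k\in\D_{1/k}$ be
any sequence. We apply Section \ref{se:limit} both to $\riem_k=\riem_{x_k}$ and
to $\riem'_k=\riem_{\Psi(x_k)}$, and speak of $X$-sites and $Y$-sites. By
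\eqref{eq:K} and Proposition \ref{pr:surgery}(1), $d\Psi$ and its inverse are
uniformly bounded. They identify the two ultraproducts and the two sets $\K$. We
therefore have a single normed space $(Z^*,N)$.

\begin{lemma}\label{le:Xsites}
Every $X$-site is regular, with geometric limit $\disk$. The norms
$\|\cdot\|_{\riem_k}$ on $Q(X)$ are uniformly equivalent to $\|\cdot\|_X$.
Moreover, let $\rho_k\geq0$ be uniformly bounded Borel functions on $\riem_k$,
such that $\rho_k(a_k)\to0$ for all sequences $(a_k)$ outside a countable set of
sites. Then
\[ \int_{\riem_k}\rho_k|q|\to0\qquad\text{for every }q\in Q(X). \]
\end{lemma}

\begin{proof}
The equivalence of norms follows from the area condition and compactness of the
unit sphere of $Q(X)$. Every chart converges to a holomorphic map
$\disk\to\oX$, which is constant because $\pi_k$ omits a $1/k$-dense set. So for
fixed $R$, the diameter in $\oX$ of $B(a,R)$ tends to zero uniformly in
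$a\in\riem_k$. It follows that $\sup_am_k(B(a,R))\to0$.

It also follows that a simple loop in $\riem_k$ of bounded length bounds a small
Jordan domain in $\oX$. The caps are connected, miss the loop, and are too large
to lie in this domain. So the loop is contractible in $\riem_k$. Hence the
injectivity radius tends to infinity uniformly, and the first assertion follows
from Proposition \ref{pr:summand}.

Let $(a^1_k),(a^2_k),\ldots$ represent the excluded sites. Choose $R_k\to\infty$
so slowly that $U_k=\bigcup_{i\leq R_k}B(a^i_k,R_k)$ has mass tending to zero. A
sequence of points outside $U_k$ represents none of the excluded sites. Hence
$\sup_{\riem_k\setminus U_k}\rho_k\to0$, which gives the last assertion.
\end{proof}

Say that an $X$-site and a regular $Y$-site are \emph{matched} if they have the
same $L$-projection. By Proposition \ref{pr:summand}, a site is matched with at
most one other. We need the following case of Markovic's theorem; see also
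\cite{EG}.

\begin{theorem}[\cite{Markovic}]\label{th:markovic}
Let $S$ be a Riemann surface. Every surjective complex-linear isometry
$Q(\disk)\to Q(S)$ is a unimodular constant times the pull-back by a
biholomorphism $S\to\disk$.
\end{theorem}

Consequently a matched $Y$-site has geometric limit $\disk$. For any chart $\pi$
at its partner, there are a chart $\pi'$ at the $Y$-site and a constant $c$ such
that
\begin{equation}\label{eq:match}
 J_\pi=cJ_{\pi'},\qquad |c|=1.
\end{equation}

\begin{lemma}\label{le:most}
Every regular $Y$-site is matched, and all but countably many $X$-sites are
matched. If every $Y$-site is regular, then every $X$-site is matched.
\end{lemma}

\begin{proof}
Let $P'$ be the projection of a regular $Y$-site, and let $v\neq0$ be
annihilated by $\ker P'$. By \eqref{eq:total} there is a chart $\pi$ at an
$X$-site with $P'J_\pi\neq0$. The two sites are matched by Remark
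\ref{re:minimal}.

In the same way, for the projection $P$ of an $X$-site there is a chart $\pi'$
at a $Y$-site with $PJ_{\pi'}\neq0$. If that site is regular, the two are
matched. If not, it is one of the countably many exceptions in Lemma
\ref{le:countable}. The ranges of the operators $J_{\pi'}$ at these exceptions
span a separable subspace of $Z^*$, on which $P$ does not vanish. Projections at
distinct $X$-sites have product zero, so $\sum_PN(P\ell)\leq N(\ell)$ for each
$\ell$. Hence only countably many of them are non-zero on a separable subspace.
\end{proof}

For $\psi\in Q(\riem_x)$ and $\psi'\in Q(\riem_{\Psi(x)})$, let
$\Delta_x(\psi,\psi')$ be the norm of the functional
\[ v\longmapsto v(\psi)-(d\Psi\,v)(\psi') \]
on $T_xF(X)$, and write $\Delta_k=\Delta_{x_k}$. Two bounded sequences
$\psi_k$ and $\psi'_k$ define the same element of $Z^*$ exactly when
$\Delta_k(\psi_k,\psi'_k)\to0$.

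\begin{lemma}\label{le:locate}
Assume \eqref{eq:match}, and let $w_k\to w\in\disk$. Let $b_k\in\riem'_k$, and
let $\psi'_k$ be a unimodular multiple of $e(b_k)$ with
$\Delta_k(\Theta_{\pi_k}\kappa_{w_k},\psi'_k)\to0$. Then
\[ \dist(b_k,\pi'_k(w_k))\to0\qquad\text{and}\qquad
   \|\psi'_k-c\,\Theta_{\pi'_k}\kappa_{w_k}\|\to0. \]
\end{lemma}

\begin{proof}
The sequence $\psi'_k$ defines the non-zero functional $cJ_{\pi'}\kappa_w$. By
Proposition \ref{pr:summand}, $(b_k)$ must represent the site of $\pi'$. So
$b_k=\pi'_k(w'_k)$ and $\psi'_k=c'_k\Theta_{\pi'_k}\kappa_{w'_k}$, where
$w'_k\to w'\in\disk$ and $c'_k\to c'$ with $|c'|=1$. Since $J_{\pi'}$ is
injective, $c'\kappa_{w'}=c\kappa_w$. Hence $w'=w$ and $c'=c$.
\end{proof}

For each $a\in\riem_k$ choose a point $h_k(a)\in\riem'_k$ and a unimodular
multiple $u_k(a)$ of $e(h_k(a))$, so that $\Delta_k(e(a),u_k(a))$ is within
$1/k$ of its infimum over all such choices. By continuity and separability the
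choice can be made Borel. We regard $u_k$ as a Beltrami differential on
$\riem_k$ with values in $Q(\riem'_k)$, and define
\[ W_k:Q(\riem_k)\to Q(\riem'_k),\qquad W_k\psi=\int_{\riem_k}u_k\,\psi. \]
Define $W'_k:Q(\riem'_k)\to Q(\riem_k)$ in the same way, using $\Psi^{-1}$. Both
operators have norm at most $3$.

Assume \eqref{eq:match}. At $a=\pi_k(w)$, one of the competitors for $u_k(a)$ is
$c\,\Theta_{\pi'_k}\kappa_w$. So Lemma \ref{le:locate} applies to every sequence
$w_k$ in a compact set, and gives
\begin{equation}\label{eq:local}
 \dist\bigl(h_k(\pi_k(w)),\pi'_k(w)\bigr)\to0,\qquad
 \|(\pi_k^*u_k)(w)-c\,\Theta_{\pi'_k}\kappa_w\|\to0,
\end{equation}
uniformly on compact subsets of $\disk$. Integrating against
$\varphi\in Q(\disk)$, and arguing symmetrically for $W'_k$, we obtain
\begin{equation}\label{eq:W}
 \|W_k\Theta_{\pi_k}\varphi-c\,\Theta_{\pi'_k}\varphi\|\to0,\qquad
 \|W'_k\Theta_{\pi'_k}\varphi-\bar c\,\Theta_{\pi_k}\varphi\|\to0.
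\end{equation}

The inequality $\dim Q(X)\geq\dim Q(Y)$ enters in the next lemma.

\begin{lemma}\label{le:all}
All $X$-sites and all $Y$-sites are matched. The injectivity radius of
$\riem'_k$ tends to infinity uniformly.
\end{lemma}

\begin{proof}
Suppose first that some $Y$-site is not light. Let $B'_k$ be balls of fixed
radius at this site whose masses have a positive limit. If $(a_k)$ represents a
matched $X$-site, then \eqref{eq:local} and \eqref{eq:W} show that
\[ \Delta_k(e(a_k),u_k(a_k))\to0,\qquad \|W'_ku_k(a_k)-e(a_k)\|\to0,\qquad
   \|u_k(a_k)\|_{B'_k}\to0. \]
The third limit holds because the partner of $(a_k)$ is not the site of $B'_k$,
so the preimages of $B'_k$ under $\pi'_k$ leave every compact set. Integrate
against $q\in Q(X)$, using \eqref{eq:reproduce} and Lemmas \ref{le:Xsites} and
\ref{le:most}. This gives
\begin{equation}\label{eq:three}
 \Delta_k(q,W_kq)\to0,\qquad \|W'_kW_kq-q\|_{\riem_k}\to0,\qquad
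 \|W_kq\|_{B'_k}\to0,
\end{equation}
uniformly on the unit sphere of the finite-dimensional space $Q(X)$.

Now $q$ vanishes on $T_{x_k}F(X)$. By the first limit, the norm of $W_kq$ on
$T_{\Psi(x_k)}F(Y)$ tends to zero. By \eqref{eq:tangent}, this norm is the
distance from $W_kq$ to $Q(Y)$ in $Q(\riem'_k)$. So there are linear maps
$L_k:Q(X)\to Q(Y)$ with $\|L_kq-W_kq\|_{\riem'_k}\to0$, again uniformly. By the
second limit, $\|L_kq\|_{\riem'_k}\geq\frac14\|q\|_{\riem_k}$ for almost all
$k$. Thus $L_k$ is injective, and it is onto because
$\dim Q(X)\geq\dim Q(Y)$. The third limit now says that the mass of $B'_k$ tends
to zero. This contradiction shows that all $Y$-sites are light.

Suppose next that the infimum of the injectivity radius on $\riem'_k$ has a
finite limit. Choose $R$ larger than this limit and larger than every
injectivity radius on the thrice-punctured sphere. The injectivity radius is
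continuous and unbounded on $\riem'_k$, so for almost all $k$ it equals $R$ at
some point $b_k$. The site of $(b_k)$ is thick and light, and its geometric
limit $S$ is neither a disk nor a thrice-punctured sphere. Thus $Q(S)\neq0$, so
the site is regular and hence matched. But then $S$ is a disk, a contradiction.

All $Y$-sites are therefore regular, and Lemma \ref{le:most} completes the
proof.
\end{proof}

\subsection{The maps $H_x$}

For $a\in\riem_x$ and $b\in\riem_{\Psi(x)}$, write
$\Delta_x(a,b)=\min_{|c|=1}\Delta_x(e(a),c\,e(b))$.

\begin{lemma}\label{le:smooth}
For almost all $k$ there is a quasiconformal diffeomorphism
$H_k:\riem_k\to\riem'_k$. These can be chosen so that their maximal dilatations
tend to $1$ and $\sup_a\Delta_k(a,H_k(a))\to0$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:all}, \eqref{eq:match} and \eqref{eq:local} are available for
every chart $\pi$. Since the centers $\pi_k(0)$ are arbitrary, conclusions drawn
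from them hold uniformly on $\riem_k$. In particular, for almost all $k$, the
map $h_k$ sends every unit ball into a ball of radius $2$, and both surfaces
have injectivity radius greater than $10$.

Fix a smooth $\chi\geq0$ supported in $[0,1)$ and equal to $1$ near $0$. Let
$H_k(a)$ be the hyperbolic center of mass, that is, the unique minimum near
$h_k(a)$ of
\[ b\longmapsto\int_{\riem_k}\chi(\dist(a,z))\dist(b,h_k(z))^2\,
   dA_{\mathrm{hyp}}(z). \]
Read this function of $(a,b)$ in the charts $\pi_k$ and $\pi'_k$. By
\eqref{eq:local} it converges locally, with all derivatives, to the
corresponding function for the identity map of $\disk$. The latter has a
non-degenerate minimum at $b=a$. By the implicit function theorem $H_k$ is
smooth, and in the charts it converges to the identity in $C^1$ on compact sets.
This gives the two asserted limits. It also shows that $H_k$ is an
orientation-preserving local diffeomorphism which distorts lengths by a factor
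less than $2$. Since $\riem_k$ is complete, $H_k$ is a covering.

Suppose that $H_k(a_k)=H_k(a'_k)$ with $a_k\neq a'_k$ for almost all $k$. The
sites of $(a_k)$ and $(a'_k)$ have the same partner, so they coincide. This
contradicts the $C^1$ convergence to the identity, because $\pi'_k$ is injective
on any compact set for almost all $k$. So $H_k$ is a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:maps}]
The sequence $x_k\in\D_{1/k}$ was arbitrary. Applying Lemmas \ref{le:locate},
\ref{le:all} and \ref{le:smooth} to a sequence of supposed counterexamples
proves the following two statements.
\begin{enumerate}
\item[(a)] There is an $\epsilon_0>0$ such that, for $x\in\D_{\epsilon_0}$, the
inequalities $\Delta_x(a,b)<\epsilon_0$ and $\Delta_x(a,b')<\epsilon_0$ imply
$\dist(b,b')<1$.
\item[(b)] For each $\epsilon>0$ there is a $\delta>0$ such that, for
$x\in\D_\delta$, the injectivity radius of $\riem_{\Psi(x)}$ exceeds $10$ and
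there is a $(1+\epsilon)$-quasiconformal homeomorphism $H_x$ with
$\Delta_x(a,H_x(a))<\epsilon$ for all $a$.
\end{enumerate}
We may take $\epsilon<\epsilon_0/2$ and $\delta\leq\epsilon_0$. It remains to
show that the homotopy class is locally constant.

Let $x_j\to x$ in $\D_\delta$, in the ordinary sense. A local holomorphic
section represents $x_j$ by $\mu_j\in L^\infty(\riem_x)_1$ with $\mu_j\to0$.
Each $\mu_j$ is trivial on $X$. So it is the dilatation of a map $f_j:X\to X$
homotopic to the identity, and $f_j(\riem_x)=\riem_{x_j}$. Define
$f'_j:Y\to Y$ in the same way from $\Psi(x_j)\to\Psi(x)$. We claim that
\begin{equation}\label{eq:continuity}
 \Delta_{x_j}(f_j(a),f'_j(b))\to\Delta_x(a,b)
\end{equation}
locally uniformly in $(a,b)$.

To see this, fix a covering $\pi:\disk\to\riem_x$, and lift $f_j|_{\riem_x}$ to
a self-map $g_j$ of $\disk$ fixing three boundary points. Then $g_j$ tends to
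the identity uniformly, and $\partial g_j\to1$ in $L^2(\disk)$. The covector
$e(f_j(\pi(w)))$ at $x_j$ pulls back to the covector
\[ \eta\longmapsto\int_\disk(\pi^*\eta)\,(\kappa_{g_j(w)}\circ g_j)\,
   (\partial g_j)^2 \]
on $L^\infty(\riem_x)_1$ at $\mu_j$. Its density tends to $\kappa_w$ in $L^1$,
locally uniformly in $w$. So the covectors converge in norm in a local
coordinate, and the same holds for $f'_j$. Continuity of $d\Psi$ and of the
Finsler norm gives \eqref{eq:continuity}.

Let $G$ be a compact deformation retract of $\riem_x$. For large $j$ and all
$a\in G$, we conclude from \eqref{eq:continuity}, (a) and (b) that
\[ \dist\bigl(f'_j(H_x(a)),H_{x_j}(f_j(a))\bigr)<1. \]
The short geodesics joining these points give a homotopy on $G$. Thus $H_x$ and
$H_{x_j}$ determine the same class $X\to Y$.
\end{proof}

\subsection{A connected family of dense caps}

\begin{proof}[Proof of Proposition \ref{pr:connected}]
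An \emph{arc system} is a collection of $n$ disjoint smoothly embedded compact
arcs in $\oX$, the $i$th of which starts at $p_i$. Call it \emph{dense} if each
arc is $\delta$-dense. Disjoint arcs do not separate a connected surface, so the
arcs of any system can be prolonged to be as dense as we wish. Any two systems
are joined by a smooth path of systems, obtained by shortening the arcs, turning
them about the $p_i$, and lengthening them. Every such path is induced by a
smooth isotopy of $\oX$ fixing the $p_i$.

Any two dense systems $\alpha$ and $\alpha'$ can be joined through dense
systems. Indeed, take an isotopy $g_s$, $0\leq s\leq1$, with
$g_1(\alpha)=\alpha'$. By uniform continuity we can prolong $\alpha$ to a system
$\beta$ for which all $g_s(\beta)$ are dense. Now lengthen $\alpha$ to $\beta$,
follow $g_s(\beta)$, and shorten $g_1(\beta)$ to $\alpha'$.

Fix a dense system $\alpha$. Thicken its arcs to a system $N_r$ of disjoint
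smoothly bounded closed disks, which depend smoothly on small $r>0$ and shrink
to $\alpha$ as $r\to0$. Normalized Riemann maps of smoothly varying smooth
domains vary continuously in $C^2(\overline\disk)$. So the $N_r$ are the caps of
a path in $\Oqc(X)$, which lifts to a path in $\D_\delta$. Let $\D$ be the path
component containing this lift.

Suppose that a compact set $A\subset X$ misses some dense system $\alpha'$. Take
an isotopy $g_s$ carrying $\alpha$ to $\alpha'$ through dense systems. For small
$r$, each $g_s(N_r)$ covers less than half the area, and $g_1(N_r)$ misses $A$.
Lifting the corresponding path of riggings, we find $x\in\D$ with
$A\subset\riem_x$.

Now let $\gamma$ be a curve, and let $q\in Q(X)$ be its Jenkins--Strebel
differential of norm one \cite{Strebel}. Its cylinder is dense in $\oX$ and has
modulus $1/\Ext_X(\gamma)$. The height of the cylinder in the flat metric
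$|q|^{1/2}$ is thus $h=\Ext_X(\gamma)^{-1/2}$. Every point of $\oX$ is within
flat distance $h$ of every closed trajectory in the cylinder.

By compactness of the unit sphere of $Q(X)$, the flat metric is at least a
uniform multiple of the smooth metric outside disks about the zeros of $q$ of
total diameter less than $\delta/4$. So there is an $h_0>0$, independent of
$\gamma$, such that these trajectories are $\delta/2$-dense whenever $h<h_0$.
Only finitely many curves have extremal length at most $h_0^{-2}$, and we
discard them.

For any other curve, let $A$ be a compact subcylinder whose modulus is as close
to $1/\Ext_X(\gamma)$ as desired. Each component of $\oX\setminus A$ contains a
closed trajectory and is therefore $\delta/2$-dense. Prolonging short arcs from
the $p_i$ inside these components gives a dense system which misses $A$. Hence
$A\subset\riem_x$ for some $x\in\D$, and
\[ \Ext_X(\gamma)\leq\Ext_{\riem_x}(\gamma)\leq1/\md A. \qedhere \]
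\end{proof}

\end{document}
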